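\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}[block]{\centering\Large}{\thesection}{1em}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Periodic Inscriptions in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
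\maketitle

\begin{abstract}
We determine when two disjoint continuous periodic curves in the hyperbolic plane inscribe an isosceles trapezoid of a given type, answering a question of Naseri Sadr. They always do if the period is hyperbolic, and we give a necessary and sufficient condition if it is parabolic. Both statements come from a Lagrangian intersection theorem for four curves and an arbitrary cyclic quadrilateral. We also find rectangles of a prescribed type on two nested Jordan curves that enclose almost the same area.
\end{abstract}

\section{Introduction}
Let $g$ be an orientation-preserving isometry of the hyperbolic plane $\HH$ without fixed points. Call a continuous embedding $\gamma\colon\R\to\HH$ \emph{periodic} if
\[
\gamma(t+1)=g\gamma(t)
\]
for all $t$. For a translation of the Euclidean plane, Tao \cite{Tao} conjectured that two disjoint periodic curves contain the vertices of a square. Hugelmeyer \cite{Hug} proved this, and Naseri Sadr \cite{NS1} extended it to all isosceles trapezoids. Tao's version for four curves was settled recently in \cite{Val,NS3}. In $\HH$, Naseri Sadr showed that smooth Jordan curves inscribe every cyclic quadrilateral, and he asked for the hyperbolic counterpart of the periodic theorem \cite[Question 2]{NS2}. We answer this question for arbitrary continuous curves, using the notion of type from \cite{NS2}.

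\begin{defi}
A type is a quadruple $Q=(q_1,\dots,q_4)$ of distinct points in counterclockwise order on the unit circle in $\CC$. We say $(\gamma_1,\dots,\gamma_4)$ inscribes $Q$ if there are a point $m$ and a non-zero tangent vector $v$ at $m$ with $\exp_m(q_kv)\in\gamma_k$ for each $k$. The type is an isosceles trapezoid if the chord from $q_1$ to $q_2$ is parallel to the chord from $q_3$ to $q_4$. The rectangle of angle $\theta\in(0,\pi)$ is $(e^{-i\theta/2},e^{i\theta/2},-e^{-i\theta/2},-e^{i\theta/2})$.
\end{defi}

Each type determines non-zero real numbers $\eps_1,\dots,\eps_4$, unique up to a common factor, with
\begin{equation}\label{weights}
\sum\eps_k=0,\qquad \sum\eps_kq_k=0.
\end{equation}

We use coordinates adapted to $g$. If $g$ is hyperbolic with translation length $\ell$, let $\ell x$ be arc length along the axis, evaluated at the nearest point, and let $y=\ell\sinh\rho$, where $\rho$ is the signed distance to the axis. If $g$ is parabolic, take the upper half plane model in which $g$ is $z\mapsto z\pm1$, write $z=x+i/y$, and set $\ell=0$. In both cases the area form is $\pm dx\wedge dy$. After replacing $g$ by its inverse if necessary, $g(x,y)=(x+1,y)$. We call $y$ the \emph{height}, and the words above and below refer to it. Its \emph{level curves} are the equidistant curves of the axis, or the horocycles preserved by $g$.

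Given a periodic curve $\gamma$, take a level curve $\{y=y_0\}$ below it and consider the open region between the two in $\HH/\langle g\rangle$. We say $A$ is an \emph{area} of $\gamma$ if $A-y_0$ is at least the measure of this region and at most the measure of its closure. A curve of measure zero has only one area, and for a smooth curve it is $\int y\,dx$ over a period.

\begin{thm}\label{main}
Let $Q$ be a type, and let $\gamma_1,\dots,\gamma_4$ be continuous periodic curves with no point common to all four. Suppose they have areas $A_k$ with
\begin{equation}\label{area}
\sum\eps_kA_k=0.
\end{equation}
\begin{enumerate}[(1)]
\item If $g$ is hyperbolic, then $(\gamma_1,\dots,\gamma_4)$ inscribes $Q$. For smooth curves there are at least two inscriptions that do not differ by a power of $g$.
\item If $g$ is parabolic, then $(\gamma_1,\dots,\gamma_4)$ inscribes $Q$ if and only if there is an affine function $f\colon\CC\to\R$, positive on the unit circle, such that each $f(q_k)$ is the height of a point of $\gamma_k$.
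\end{enumerate}
\end{thm}

Level curves that violate \eqref{area} do not inscribe $Q$, so the hypothesis cannot be dropped. For a pair of curves and an isosceles trapezoid it holds automatically.

\begin{cor}\label{pairs}
Let $\gamma$ and $\gamma'$ be disjoint continuous periodic curves. If $g$ is hyperbolic, then $(\gamma,\gamma,\gamma',\gamma')$ inscribes every isosceles trapezoid. If $g$ is parabolic, it inscribes the rectangle of angle $\theta$ if and only if there are level curves meeting $\gamma$ and $\gamma'$, respectively, at distance less than $2\log\cot(\theta/4)$ from each other.
\end{cor}

For squares the threshold is $2\log(1+\sqrt2)$. The first statement applies to suitable lifts of any two disjoint, freely homotopic, essential Jordan curves on a closed hyperbolic surface.

If $g$ is instead a rotation of finite order, the natural objects are closed curves. There we prove the following result, which needs no symmetry and also holds in the Euclidean plane.

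\begin{thm}\label{closed}
Let $\gamma$ be a Jordan curve in the hyperbolic or Euclidean plane whose interior has area $A$, and let $\theta\in(0,\pi)$. There is $\delta>0$ such that $(\gamma,\gamma,\gamma',\gamma')$ inscribes the rectangle of angle $\theta$ whenever $\gamma'$ is a Jordan curve inside $\gamma$ whose interior has area greater than $A-\delta$.
\end{thm}

These rectangles may shrink as $\gamma'$ approaches $\gamma$, so the theorem does not settle the peg problem for a single curve. Our $\delta$ depends on the diameter of $\gamma$, which leaves the following question.

\begin{que}
In the Euclidean plane, can $\delta/A$ be chosen to depend only on $\theta$?
\end{que}

The proof of Theorem \ref{main} follows the plan of \cite{NS1}. Inscriptions are intersections of two non-compact Lagrangians. The curves are Hamiltonian isotopic to level curves, for which the intersection is a single circle, and the absence of a common point keeps inscriptions from collapsing in a limit. We detect the circle with generating functions in place of Floer homology. The new difficulty is that a band between two horocycles can contain arbitrarily large quadrilaterals of a fixed type, so the bound on size used in \cite{NS1} fails. We show that large quadrilaterals either produce inscriptions or can be removed by a cutoff. Theorem \ref{closed} combines the map between opposite sides used in \cite{Hug} with spectral estimates in the manner of \cite{GL2,GL3}.

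\section{Symplectic Setting}
Fix a type $Q$, and regard $\HH$ as the hyperboloid in Minkowski space $\R^{2,1}$. The height is the restriction of a linear function, and $|\nabla y|=\sqrt{y^2+\ell^2}$. In the parabolic case, $xy=\re z/\im z$ is also linear. Let $\Lambda\subset\HH^4$ consist of the quadruples
\begin{equation}\label{vertices}
p_k=\sqrt{1+|w|^2}\,m+q_kw,\qquad m\in\HH,\ w\in T_m\HH.
\end{equation}
For $w\ne0$ these are the quadrilaterals of type $Q$, and $|w|$ is the hyperbolic sine of the circumradius. For $w=0$ the four points coincide. Our task is to find a point of $\Lambda\cap\prod\gamma_k$.

Write $p_k=(x_k,y_k)$, and collect these coordinates into vectors $x,y\in\R^4$. Put $\one=(1,1,1,1)$ and
\[
\Pi=\Big\{y\in\R^4:\sum\eps_ky_k=0\Big\}.
\]
The points of $\Pi$ are the values of affine functions at the $q_k$. Thus $\Pi$ has linear coordinates $(\alpha,\beta)\in\R\times\CC$ given by $y_k=\alpha+\re(\beta q_k)$. Set
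\[
C=\begin{cases}\Pi&\text{if $g$ is hyperbolic},\\ \{\alpha>|\beta|\}&\text{if $g$ is parabolic}.\end{cases}
\]
In the second case $C$ is the round cone of affine functions that are positive on the unit circle. The next lemma solves the problem for level curves.

\begin{lem}\label{model}
There is a smooth map $\xi\colon C\to\R^4$ such that
\[
\Lambda=\{(x,y):y\in C,\ x=t\one+\xi(y)\text{ for some }t\in\R\}.
\]
If $g$ is parabolic, then
\begin{equation}\label{xi}
\xi_k(y)=\frac{\im(\beta q_k)}{y_k\sqrt{\alpha^2-|\beta|^2}}.
\end{equation}
\end{lem}
\begin{proof}
Let $(t,\eta)$ be the coordinates of $m$, and write $w=b\,\nabla y/|\nabla y|$ with $b\in\CC$. Translations in the first coordinate are isometries that preserve the height, so $x_k-t$ and $y_k$ depend only on $(\eta,b)$. Applying the height to \eqref{vertices} gives $y\in\Pi$, with
\[
\alpha=\eta\sqrt{1+|b|^2},\qquad \beta=b\sqrt{\eta^2+\ell^2}.
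\]
We may use $(\eta,\beta)$ as coordinates in place of $(\eta,b)$, and then
\[
\alpha=\eta\sqrt{1+\frac{|\beta|^2}{\eta^2+\ell^2}}.
\]
For fixed $\beta$ this has positive derivative in $\eta$. It maps $\R$ onto $\R$ if $\ell>0$, and $(0,\infty)$ onto $(|\beta|,\infty)$ if $\ell=0$. Hence $(\eta,b)\mapsto y$ is a diffeomorphism onto $C$, which proves the first claim.

In the parabolic case, the linear function $(\re z-t)/\im z$ vanishes at $m$ and has gradient $i\nabla y/|\nabla y|$ there. Applying it to \eqref{vertices} gives $(x_k-t)y_k=\im(bq_k)$. Since $b=\beta/\eta$ and $\eta^2=\alpha^2-|\beta|^2$, we get \eqref{xi}.
\end{proof}

Equip $\HH^4$ with the form $\omega=\sum\eps_k\,dx_k\wedge dy_k$. Weighted forms of this kind come from \cite{GL1}, and a version of the fact that $\Lambda$ is Lagrangian is obtained by computation in \cite{NS2}. We need it in the following form.

\begin{lem}\label{K}
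There is a smooth function $K\colon C\to\R$ such that $(x,y)\in\Lambda$ if and only if $y\in C$ and
\[
\sum\eps_kx_k\,dy_k=dK_y\quad\text{as linear forms on }\Pi.
\]
\end{lem}
\begin{proof}
Every Killing field on $\HH$ has a Hamiltonian $h$ that is linear on $\R^{2,1}$. The Hamiltonian of its diagonal action on $(\HH^4,\omega)$ is $\sum\eps_kh(p_k)$, and this vanishes on $\Lambda$ by \eqref{weights} and \eqref{vertices}. So the Killing fields lie in the kernel of $\omega|_\Lambda$. Where $w\neq0$, they span a hyperplane in the tangent space of $\Lambda$. It follows that $\omega|_\Lambda=0$.

Since $\sum\eps_k\,dy_k=0$ on $\Pi$, the restriction of $\sum\eps_kx_k\,dy_k$ to $\Lambda$ is the pullback of $\sum\eps_k\xi_k\,dy_k$. The latter is therefore a closed form on the convex set $C$, and we take $K$ to be a primitive. Finally, $\sum\eps_k(x_k-\xi_k(y))\,dy_k$ vanishes on $\Pi$ exactly when $x-\xi(y)$ is a multiple of $\one$.
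\end{proof}

From now until the end of Section \ref{secmain}, the curves $\gamma_k$ and the vector $A=(A_1,\dots,A_4)\in\Pi$ are as in Theorem \ref{main}. Let $I_k=y(\gamma_k)$, a compact interval, and let $J$ be the set of indices for which $\gamma_k$ is not a level curve. Define
\[
B=\Pi\cap\prod I_k,\qquad B^\circ=\{y\in B:y_k\in\operatorname{int}I_k\text{ for }k\in J\}.
\]
Each side of $\gamma_k$ is open and has $\gamma_k$ in its closure, so $A_k\in\operatorname{int}I_k$ for $k\in J$. Thus $A\in B^\circ$, and the convex set $B^\circ$ is dense in the polytope $B$. In the next two sections, distances to curves are measured in the Euclidean metric of the coordinates.

\begin{lem}\label{approx}
There are smooth periodic curves $\gamma_k^n$ of area $A_k$ within distance $1/n$ of $\gamma_k$, such that $y(\gamma_k^n)\subset\operatorname{int}I_k$ for $k\in J$ and $\gamma_k^n=\gamma_k$ for $k\notin J$.
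\end{lem}
\begin{proof}
Let $k\in J$. By the Schoenflies theorem, the image of $\gamma_k$ in $\HH/\langle g\rangle$ has arbitrarily small annular neighborhoods. In such a neighborhood, choose a smooth essential Jordan curve on each side. Their areas lie on opposite sides of $A_k$, so a smooth foliation by circles of the annulus between them has a leaf of area $A_k$. Lift this leaf and contract it slightly in the $y$ direction toward the level $A_k$. The contraction preserves its area.
\end{proof}

\section{Generating Functions}
We use two classical results, with $S^1=\R/\Z$.

\begin{enumerate}[(I)]
\item If $L\subset T^*S^1$ is Hamiltonian isotopic to the zero section, there is a smooth function $S(x,\zeta)$ on some $S^1\times\R^d$, equal to a non-degenerate quadratic form in $\zeta$ outside a compact set, such that $(x,\zeta)\mapsto(x,\partial_xS)$ is a bijection from $\{\partial_\zeta S=0\}$ to $L$; see \cite{LS,Sik}.
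\item If a smooth function on $S^1\times\R^d$ differs from a non-degenerate quadratic form on $\R^d$ by a function with bounded differential, then it has at least two critical points; see \cite{CZ}.
\end{enumerate}

\begin{prop}\label{critical}
Let $\tilde\gamma_k$ be smooth periodic curves with areas $A_k$. Let $\tilde K$ be a compactly supported smooth function on $\Pi$, and let $H(x,y)$ be a smooth function on $(\R^4/\Z\one)\times\Pi$ with bounded differential. Then at least two points of $(\R^4/\Z\one)\times\Pi$ satisfy
\begin{gather}
(x_k,\,y_k-\eps_k^{-1}\partial_{x_k}H)\in\tilde\gamma_k\quad\text{for each }k,\label{first}\\
\sum\eps_kx_k\,dy_k=d\tilde K+d_yH\quad\text{on }\Pi.\label{second}
\end{gather}
\end{prop}
\begin{proof}
Subtracting $A_k$ from the height turns $\tilde\gamma_k$ into an essential Jordan curve in $T^*S^1$ with $\int y\,dx=0$. Choose a smooth isotopy to the zero section, and translate each curve in it vertically to keep this integral zero. The resulting isotopy is exact, hence Hamiltonian. So (I) provides a function $S_k(x_k,\zeta_k)$. Define
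\[
\Phi(x,y,\zeta)=\tilde K(y)+H(x,y)+\sum\eps_k\big(S_k(x_k,\zeta_k)-x_k(y_k-A_k)\big).
\]
This is well defined for $x\in\R^4/\Z\one$ because $y-A\in\Pi$, which is where \eqref{area} enters.

Write $x=t\one+x'$ with $t\in S^1$ and $x_1'=0$. The pairing $\sum\eps_kx'_k(y_k-A_k)$ between $x'$ and $y-A$ is non-degenerate, so (II) applies to $\Phi$. The vanishing of the derivatives in $\zeta$ and $x$ is equivalent to \eqref{first}, with $\zeta$ determined by $(x,y)$. The vanishing of the derivative in $y$ is \eqref{second}.
\end{proof}

\begin{cor}\label{inside}
If $B\subset C$, then $\Lambda$ meets $\prod\gamma_k$. If the curves are also smooth, the intersection contains at least two orbits of $g$.
\end{cor}
\begin{proof}
Take $H=0$, choose $\tilde K$ equal to $K$ near $B$, and apply Proposition \ref{critical} to the curves $\gamma_k^n$. Condition \eqref{first} forces $y\in B$, so the solutions lie in $\Lambda\cap\prod\gamma_k^n$ by Lemma \ref{K}. By Lemma \ref{model}, the part of $\Lambda$ over $B$ is compact modulo $g$. A subsequence of solutions therefore converges to a point of $\Lambda\cap\prod\gamma_k$. For smooth curves, apply the proposition to the $\gamma_k$ themselves.
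\end{proof}

If $B$ touches $\partial C$, the inscriptions in the approximating curves could escape to infinity. We prevent this by pushing the heights toward $A$ whenever two chosen vertices are far apart. The cutoff is arranged to vary only where the heights stay away from $\partial C$.

\begin{prop}\label{touching}
If $g$ is parabolic and $B^\circ\subset C$, then $\Lambda$ meets $\prod\gamma_k$.
\end{prop}
\begin{proof}
We have $B\subset\overline C$, and by Corollary \ref{inside} we may assume that $B$ meets $\partial C$. Every point of $B\cap\partial C$ is a vertex of $B$. Indeed, a segment in $\overline C$ with an interior point on $\partial C$ lies in a ray from the origin, so otherwise an edge of $B$ would lie in such a ray. But some coordinate $y_k$ is a positive constant on each edge. Hence $B\cap\partial C$ is finite. Also, $B$ has more than one point, and any three coordinates determine a point of $\Pi$. Thus $J$ contains two distinct indices $j$ and $l$.

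For $k\in J$, let $E_k$ be the finite set consisting of the endpoints of $I_k$ and the $k$-th coordinates of the points of $B\cap\partial C$. The curve $\gamma_k$ contains no entire level curve. So there is a compactly supported smooth function $a_k$ with $(a_k(y),y)\notin\gamma_k$ for all $y\in E_k$. Put
\[
\lambda_k(x,y)=\lambda(x-a_k(y)),
\]
where $\lambda\colon\R\to\R$ is smooth, satisfies $\lambda(x+1)=\lambda(x)+1$, and takes integer values outside a sufficiently small neighborhood of $\Z$. Then $\lambda_k-x$ is periodic in $x$ and bounded with bounded differential. By compactness, there is $\kappa>0$ with the following property.
\begin{quote}
$(*)$ If a point is within $\kappa$ of $\gamma_k$ and its height is within $\kappa$ of $E_k$, then $\lambda_k$ is a constant integer near that point.
\end{quote}

Let $b_k$ be a compactly supported smooth function equal to $A_k-y$ on the $2\kappa$-neighborhood of $I_k$. For a positive integer $N$, choose a smooth $\chi_N\colon\R\to[0,1]$ that is zero on $[-N,N]$, is one outside $(-N-1,N+1)$, and has $|\chi_N'|\le2$. Writing $\lambda_k$ for $\lambda_k(x_k,y_k)$, define
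\[
H(x,y)=\delta\,\chi_N(\lambda_j-\lambda_l)\sum_{k\in J}\eps_k(x_k-\lambda_k)\,b_k(y_k).
\]
This is a function on $(\R^4/\Z\one)\times\Pi$, and its differential is $O(\delta)$ uniformly in $N$. Fix $\delta>0$ so that $|\eps_k^{-1}\partial_{x_k}H|<\kappa/2$ for all $k$ and $N$.

Suppose $(x,y)$ satisfies \eqref{first} for the curves $\gamma_k^n$, where $n>2/\kappa$. If $k\notin J$, then $y_k=A_k$. If $k\in J$, then $(x_k,y_k)$ is within $\kappa$ of $\gamma_k$, and there are two possibilities. Either $y_k$ has distance greater than $\kappa$ from $E_k$, in which case it lies in $I_k$ at that distance from the endpoints. Or $(*)$ applies, and then \eqref{first} gives
\[
y_k-A_k=\frac{y_k'-A_k}{1+\delta\chi_N(\lambda_j-\lambda_l)}\quad\text{for some }y_k'\in y(\gamma_k^n).
\]
It follows that $y$ lies in a compact subset of $B^\circ$ depending only on $n$. Choose $\tilde K$ equal to $K$ near this set, and let $(x,y)$ be a solution of \eqref{first} and \eqref{second}.

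We claim that $|\lambda_j-\lambda_l|\le N$ once $N$ is large, uniformly in $n$. If $|\lambda_j-\lambda_l|\ge N+1$, then $\chi_N=1$, and the two possibilities above confine $y$ to a fixed compact subset of $B^\circ$. If $N<|\lambda_j-\lambda_l|<N+1$, then one of $\lambda_j,\lambda_l$ is not an integer, so $(*)$ shows that $y$ has distance at least $\kappa$ from $B\cap\partial C$. In both cases $y$ lies in a compact subset of $C$ independent of $n$ and $N$. The right side of \eqref{second} is then uniformly bounded. Evaluate \eqref{second} on the vector of $\Pi$ whose only non-zero entries are $\eps_j^{-1}$ and $-\eps_l^{-1}$, in positions $j$ and $l$. This bounds $x_j-x_l$, and hence $\lambda_j-\lambda_l$, independently of $n$ and $N$. Any $N$ larger than this bound has the claimed property.

Fix such an $N$. Then $dH=0$ at the solution, so it belongs to $\Lambda\cap\prod\gamma_k^n$, and $x_j-x_l$ is bounded as $n\to\infty$. After applying powers of $g$, the vertices $p_j$ and $p_l$ stay in a compact subset of $\HH$. Since $p_j-p_l=(q_j-q_l)w$, the circumradius is bounded too. A subsequence converges to a point of $\Lambda\cap\prod\gamma_k$.
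\end{proof}

\section{Large Inscriptions}
It remains to treat the case where $B$ crosses $\partial C$. We use the Poincar\'e--Miranda theorem: $d$ continuous functions on a $d$-dimensional box have a common zero if, for each $k$, the $k$-th function has opposite strict signs on the $k$-th pair of opposite faces.

If $[a,b]\subset I_k$ and $a<b$, then $\gamma_k$ contains an arc that joins the levels $a$ and $b$ and meets them only at its endpoints. We call this a \emph{crossing arc}. It divides the strip $\R\times[a,b]$ into a left and a right part. Its \emph{side function} is the signed distance to the arc, defined on the strip and positive on the right.

\begin{prop}\label{crossing}
If $g$ is parabolic and $B^\circ$ contains both a point of $C$ and a point of $\partial C$, then $(\gamma_1,\dots,\gamma_4)$ inscribes $Q$.
\end{prop}
\begin{proof}
Take $y^*\in B^\circ\cap\partial C$, with coordinates $(|\beta^*|,\beta^*)$, and write $\beta^*q_k=|\beta^*|e^{i\phi_k}$. Then $y_k^*=|\beta^*|(1+\cos\phi_k)>0$, and the numbers $\tau_k=\tan(\phi_k/2)$ are finite and distinct. Substitute
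\[
\beta=ce^{is}\beta^*,\qquad\alpha=\sqrt{|\beta|^2+R^{-2}}
\]
in Lemma \ref{model}. This gives quadrilaterals of type $Q$, depending continuously on $(t,R,s,c)$, with
\begin{equation}\label{asymptotic}
\begin{aligned}
x_k&=t+R\tan\frac{\phi_k+s}{2}+O(R^{-1}),\\
y_k&=c|\beta^*|\big(1+\cos(\phi_k+s)\big)+O(R^{-2})
\end{aligned}
\end{equation}
as $R\to\infty$. The errors are uniform for small $s$ and for $c$ in a compact subset of $(0,\infty)$. The logarithmic derivative of $1+\cos(\phi_k+s)$ at $s=0$ is $-\tau_k$.

Since $B$ has more than one point, $J$ has at least two elements. The cyclic order plays no role below, so we renumber the indices freely.

\smallskip
\emph{Case 1: $J=\{1,2\}$.} The pair $(y_3,y_4)$ is a smooth function of $(s,c,R^{-2})$. Its derivative in $(s,c)$ is invertible at $(0,1,0)$ because $\tau_3\ne\tau_4$. For large $R$ we can therefore solve $y_3=A_3$ and $y_4=A_4$, with $s$ and $c-1$ of order $R^{-2}$. Then $p_3\in\gamma_3$, $p_4\in\gamma_4$, and
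\[
p_k=(t+R\tau_k,\,y_k^*)+O(R^{-1}),\qquad k=1,2.
\]
For $k=1,2$, choose a crossing arc of $\gamma_k$ for a strip with the level $y_k^*$ in its interior, and let $\sigma_k$ be its side function. Replace $(t,R)$ by the variables $v_1=t+R\tau_1$ and $v_2=t+R\tau_2-n$, where $n$ is an integer with the sign of $\tau_2-\tau_1$. On a fixed large square in these variables, $R\to\infty$ uniformly as $|n|\to\infty$. So for large $|n|$, the functions $\sigma_1(p_1)$ and $\sigma_2(g^{-n}p_2)$ satisfy the hypothesis of the Poincar\'e--Miranda theorem. A common zero is an inscription.

\smallskip
\emph{Case 2: $J$ has at least three elements.} We can move $y^*$ slightly within $B^\circ\cap\partial C$ by varying $s$, adjusting $c$ if one coordinate has to stay fixed. Every ratio of two different coordinates changes to first order. Hence we may assume that the numbers $c_k=(\max I_k)/y_k^*$ are distinct, and that the ratios of the numbers $\eps_ky_k^*$ are irrational. Renumber so that $c_4$ is the smallest. We have $c_k\ge1$, with equality only for a level curve, so $1,2,3\in J$.

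Choose $a<1$ and $b>c_4$ with $[ay_k^*,by_k^*]\subset I_k$ for $k\le3$. Take crossing arcs for these three strips, with lower endpoints $(u_k,ay_k^*)$ and side functions $\sigma_k$. Let $\sigma_4$ be the signed distance to $\gamma_4$, positive above it. Consider the hyperplane
\[
V=\Big\{v\in\R^4:\sum\eps_ky_k^*v_k=0\Big\},
\]
on which $v_1,v_2,v_3$ are coordinates, and define $u_4$ by requiring $u\in V$. Since $ay_4^*<\max I_4$, the level $ay_4^*$ contains an open interval below $\gamma_4$. Applying $g$ to the first crossing arc changes $u_4$ by a fixed irrational number. After replacing that arc by a suitable translate, we thus have
\[
\sigma_4(u_4,ay_4^*)<0.
\]

Choose $b'\in(c_4,b)$, a number $a'>a$ close to $a$, and a large $L$. Let $P$ be the box of pairs $(v,c)\in V\times[a',b']$ with $|v_k|\le L$ for $k\le3$, and evaluate each $\sigma_k$ at $(v_k,cy_k^*)$. For $k\le3$, the function $\sigma_k$ has opposite signs on the faces $v_k=\pm L$. On the face $c=b'$ we have $\sigma_4>0$. On the face $c=a'$, the common zeros of $\sigma_1,\sigma_2,\sigma_3$ are close to $u$, so $\sigma_4<0$ at all of them. For a large constant $M$, the function
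\[
\tilde\sigma_4=\sigma_4-M(b'-c)(|\sigma_1|+|\sigma_2|+|\sigma_3|)
\]
is therefore negative on the face $c=a'$ and positive on the face $c=b'$.

We now approximate the quadruples $(v_k,cy_k^*)$ by quadrilaterals of type $Q$, modulo $g$ in each vertex. Since $y_k^*=2|\beta^*|/(1+\tau_k^2)$, equation \eqref{weights} shows that the independent vectors $\one$, $(\tau_k)$, and $(1+\tau_k^2)$ lie in $V$. So each $v\in V$ can be written uniquely as
\[
v_k=t+r\tau_k+\tfrac12s'(1+\tau_k^2).
\]
By Dirichlet's approximation theorem, there are $R_n\to\infty$ with $R_n\tau_k\to0$ in $\R/\Z$ for all $k$. Use the parameters $(t,R_n+r,s'/R_n,c)$ in \eqref{asymptotic}. Uniformly on $P$, we get
\[
x_k=R_n\tau_k+v_k+O(R_n^{-1}),\qquad y_k=cy_k^*+O(R_n^{-1}).
\]
After translating by a power of $g$ that depends only on $n$ and $k$, the $k$-th vertex converges uniformly to $(v_k,cy_k^*)$. For large $n$, the strict signs of $\sigma_1,\sigma_2,\sigma_3,\tilde\sigma_4$ on the faces of $P$ persist when we evaluate them at these translated vertices. At a common zero all four $\sigma_k$ vanish. The curves are periodic, so this is an inscription.
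\end{proof}

\section{Proof of the Main Theorem}\label{secmain}
\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The four curves have no common point, so every point of $\Lambda\cap\prod\gamma_k$ is an inscription. If $g$ is hyperbolic, then $B\subset\Pi=C$, and Corollary \ref{inside} proves (1).

Suppose $g$ is parabolic. The condition in (2) says that $B\cap C$ is non-empty. It is necessary by Lemma \ref{model}. Conversely, if it holds, then $B^\circ$ meets $C$, because $B^\circ$ is dense in $B$ and $C$ is open. If $B^\circ\subset C$, we apply Proposition \ref{touching}. Otherwise the convex set $B^\circ$ meets $\partial C$, and we apply Proposition \ref{crossing}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{pairs}}]
For an isosceles trapezoid, an affine function can take any two constant values on the parallel sides. Thus \eqref{area} holds for $(\gamma,\gamma,\gamma',\gamma')$, which settles the hyperbolic case.

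In the parabolic case, let $Q$ be the rectangle of angle $\theta$. If $f$ is as in Theorem \ref{main}(2), then so is $(f(z)+f(\bar z))/2$. It is therefore enough to consider
\[
f(z)=\frac{y+y'}2+\frac{y-y'}{2\cos(\theta/2)}\re z,
\]
where $y$ and $y'$ are heights of points of $\gamma$ and $\gamma'$. This is positive on the unit circle exactly when $|y-y'|<(y+y')\cos(\theta/2)$, that is, when $|\log(y/y')|<2\log\cot(\theta/4)$. The left side is the distance between the two level curves.
\end{proof}

\begin{rem}
The proof of part (1) also works for the translation $z\mapsto z+1$ of $\CC$, with $z=x+iy$ and $p_k=m+q_kw$. There $C=\Pi$, and $\Lambda$ is Lagrangian because $\sum\eps_k$, $\sum\eps_kq_k$, and $\sum\eps_k|q_k|^2$ vanish. This extends the theorem of \cite{NS3} from isosceles trapezoids to all cyclic quadrilaterals.
\end{rem}

\section{Closed Curves}
Let $(X,\omega_0)$ be the hyperbolic or Euclidean plane with its area form. Since $X$ is symplectomorphic to $\R^2$, we can identify $(X\times X,\omega_0\oplus-\omega_0)$ with $T^*\R^2$ so that the diagonal $\Delta$ is the zero section. We consider images $L$ of $\Delta$ under compactly supported Hamiltonian isotopies. Each has an action function $a_L$, the primitive of the Liouville form on $L$ that vanishes at infinity. Write $\varphi_G$ for the time one flow of $G$. We choose signs so that $a_{\varphi_GL}(z)=a_L(z)+G(z)$ when $z\in L$ is a critical point of $G$.

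Viterbo's spectral numbers $c(L,L')$, defined by compactifying the base to a sphere and using its top class, have the following properties; see \cite{Vit,MVZ}.
\begin{enumerate}[(a)]
\item $c(L,L')=a_L(z)-a_{L'}(z)$ for some $z\in L\cap L'$.
\item $c(L,L'')\le c(L,L')+c(L',L'')$ and $c(\varphi_GL,\varphi_GL')=c(L,L')$.
\item $c(\varphi_GL,L')\le c(\varphi_{G'}L,L')+\max(G-G')$.
\item For a compactly supported function $h$ on $X$, let $\Gamma_h$ be the image of $\Delta$ under the time one flow of $(p,q)\mapsto h(p)$. If $h\ge0$ and $h\not\equiv0$, then $c(\Gamma_h,\Delta)>0$.
\end{enumerate}
The Hamiltonians we use move only a compact part of each Lagrangian. We tacitly multiply them by a common cutoff that equals one on a sufficiently large compact set.

\begin{lem}\label{sides}
There are a smooth function $F$ on $X\times X$ and a constant $\kappa>0$ such that $F$ vanishes on $\Delta$ and $F(p,q)\ge\kappa\,d(p,q)^2$. The flow of $F$ preserves $d(p,q)$. For $p\ne q$, the pairs $(p,q)$ and $\varphi_F(p,q)$ are opposite sides of a rectangle, each subtending the angle $\theta$ at its center.
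\end{lem}
\begin{proof}
In the Euclidean plane, take $F=\frac12\cot(\theta/2)|p-q|^2$. In $\HH$, let $s=2\sinh(d(p,q)/2)$ be the Minkowski length of $p-q$, and define $F=F(s)$ by
\[
F(0)=0,\qquad \sinh\frac{F'(s)}2=\frac{s\cot(\theta/2)}{\sqrt{4+s^2}}.
\]
This is a smooth function of $s^2$. It is quadratic in $s$ near zero and grows linearly in $s$ at infinity, which gives the lower bound.

At a point with $p\ne q$, the differential of $s$ equals that of the linear function $\langle n,p-q\rangle$, where $n=(p-q)/s$ is held fixed. This function generates translation of both points along their perpendicular bisector at unit speed. Hence $\varphi_F$ translates them by the distance $F'(s)$. The four points form a rectangle, and half the angle subtended by $p,q$ has tangent
\[
\frac{\tanh(d(p,q)/2)}{\sinh(F'(s)/2)}=\tan\frac\theta2.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{closed}}]
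Choose a compactly supported function $u$ on $X$ whose time one flow displaces a closed disc containing $\gamma$, and let $D$ be a Lipschitz constant for $u$. Fix a positive integer $n$ so large that
\[
2\delta:=\frac An-\frac{D^2}{4\kappa n^2}>0.
\]
Let $\gamma'$ be as in the theorem. Take smooth Jordan curves $\beta_1$ and $\beta_2$ running just inside $\gamma$ and $\gamma'$, with $\beta_1$ enclosing $\gamma'$, and a very small circle $\beta_3$ inside $\beta_2$. Denote the enclosed areas by $a_1>a_2>a_3$. If the approximations are close enough, then
\begin{equation}\label{gap}
a_1-a_2<\delta<\frac{a_1}n-\frac{D^2}{4\kappa n^2}.
\end{equation}

By Moser's theorem, there is an area-preserving coordinate $z$ near the disc bounded by $\beta_1$ in which all three curves are circles about the origin. For small $\epsilon>0$, choose a smooth function $\psi$ with $\psi(r)=-r$ for $r\le-\epsilon$, with $\psi(r)=0$ for $r\ge\epsilon$, and with $-1<\psi'<0$ in between. Put
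\[
h_j=\psi(\pi|z|^2-a_j),\qquad\Gamma_j=\Gamma_{h_j},\qquad U_j=\{|\pi|z|^2-a_j|<\epsilon\}.
\]
The time one flow of $h_j$ is a Dehn twist. It has no fixed point in $U_j$ and is the identity elsewhere. The action on $\Gamma_j\cap\Delta$ is $a_j$ on the inner side of $U_j$ and zero on the outer side. Moreover,
\[
h_3\le h_2\le h_1\le h_3+a_1-a_3,
\]
so (c) gives
\begin{equation}\label{monotone}
c(\Gamma_2,\Gamma_1)\le0,\qquad c(\Gamma_3,\Gamma_2)\le0,\qquad c(\Gamma_1,\Gamma_3)\le a_1-a_3.
\end{equation}
The flow of $F$ fixes $\Delta$ pointwise and does not change actions there. For $j=2,3$, the points of $\varphi_{tF}\Gamma_1\cap\Gamma_j$ on $\Delta$ thus contribute only the values $0$, $a_1-a_j$, and $a_1$ in (a). We show that $c_*=c(\varphi_F\Gamma_1,\Gamma_2)$ is none of these.

For the upper bound, note that the flow of $F$ preserves the length of a chord and moves short chords slowly. If $\beta_3$ and $\epsilon$ are small enough, it cannot carry a pair in $U_1$ to a pair in $U_3$ in time at most one. Hence $\varphi_{tF}\Gamma_1\cap\Gamma_3\subset\Delta$ for $0\le t\le1$. The continuous function $t\mapsto c(\varphi_{tF}\Gamma_1,\Gamma_3)$ then takes finitely many values, so it is constant. By (b) and \eqref{monotone},
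\[
c_*\le c(\varphi_F\Gamma_1,\Gamma_3)\le a_1-a_3<a_1.
\]

For the lower bound, let $G(p,q)=u(p)-u(q)$. Then $\varphi_G\Gamma_1$ is the graph of a conjugate twist, whose Hamiltonian has support disjoint from that of $h_1$. Its intersections with $\Gamma_{th_1}$ are common fixed points, so
\[
c(\varphi_G\Gamma_1,\Gamma_{th_1})\in\{a_1,0,-ta_1\},\qquad 0\le t\le1.
\]
At $t=0$ the value is $a_1$ by (d). By continuity it is also $a_1$ at $t=1$, and (b) yields $c(\varphi_{G/n}\Gamma_1,\Gamma_1)\ge a_1/n$. On the other hand,
\[
\frac Gn-F\le\frac Dn\,d(p,q)-\kappa\,d(p,q)^2\le\frac{D^2}{4\kappa n^2}.
\]
Using (b), (c), \eqref{gap}, and \eqref{monotone}, we obtain
\[
c_*\ge c(\varphi_F\Gamma_1,\Gamma_1)\ge\frac{a_1}n-\frac{D^2}{4\kappa n^2}>a_1-a_2.
\]

By (a), the Lagrangians $\varphi_F\Gamma_1$ and $\Gamma_2$ meet away from $\Delta$. Lemma \ref{sides} gives a rectangle of angle $\theta$ with its first two vertices in $U_1$ and its last two in $U_2$. Let these annuli approach $\gamma$ and $\gamma'$. A subsequence of the rectangles converges, and the limit is non-degenerate because $\gamma$ and $\gamma'$ are disjoint.
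\end{proof}

\end{document}
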